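\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{pf}{\par\noindent{\it Proof\/: }}{\hfill$\Box$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nott}[thm]{Notation}
\newtheorem{rmks}[thm]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\gtm}{\mathfrak m}
\newcommand{\spr}{\operatorname{Spec}_r}
\newcommand{\sep}{\langle\alpha,\beta\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{THE PIERCE--BIRKHOFF CONJECTURE\\ FOR DOUBLE POINTS IN DIMENSION 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\sl Mathematics Subject Classification: \rm 14P10, 13J30, 06F25}

\section*{Introduction.}

In this paper we prove the Pierce--Birkhoff conjecture for the piecewise
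polynomial functions on $\R^3$ whose walls have at worst double points
(Theorem 5.1). The number of walls, their degrees and their mutual tangencies
are arbitrary, and so are the degrees of the pieces. In particular the
conjecture holds for every partition of $\R^3$ by quadrics (5.2).

The conjecture ([BP], [HI]) says that a continuous piecewise polynomial
function on $\R^n$ is a finite supremum of finite infima of polynomials. It is
true for $n\le 2$ ([Ma1]) and for polyhedral partitions ([LL]). It is false in
general: [LLR] gives a counterexample for $n=30$ and reports others down to
$n=5$. For $n=3$ any obstruction is concentrated at finitely many points
([Ma2]). At such a point the problem concerns two orderings $\alpha,\beta$ and
their separating ideal ([Md]), and it suffices to prove the connectedness
conjecture of [LMSS] for this pair. This is done in [LSS1] when the separating
ideal contains a local coordinate, or when the pair has complexity at most 1.
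We do it whenever the separating ideal contains an element of order at most 2,
whatever the complexity (Theorem 3.4). For a single polynomial, that is for the
separation conjecture of [LSS2], we also reach triple points, without the
hypothesis of good position made there (Theorem 4.2).

The method is to project to a plane. A function of two variables which vanishes
twice between the projections of $\alpha$ and $\beta$ is as small as the
{\em square} of the separating ideal (Lemma 2.3). The resultant of two double
walls which squeeze $\alpha$ and $\beta$ apart would be larger than that.

These results fall short of the full conjecture in three variables, which we do
not settle. Remark 5.3 (1) shows where the argument stops.

\section{Review of separating ideals}

Put $A=\R[x,y,z]$. Our reference for the real spectrum $\spr A$, for the
constructible set $\tilde S$ attached to a semialgebraic set $S$, and for Nash
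functions is [BCR].

A function $h:\R^3\to\R$ is {\em piecewise polynomial} if $\R^3$ is a finite
union of closed semialgebraic sets $S_i$ on each of which $h$ agrees with a
polynomial $h_i$. If $\alpha\in\tilde S_i$ we write $h_\alpha=h_i$ and
$h(\alpha)=h_i(\alpha)$. We call $h$ {\em sup-inf definable} if
$h=\sup_i\inf_j g_{ij}$ for finitely many $g_{ij}\in A$.

\begin{defn} {\rm ([Md])}
The {\em separating ideal} $\sep$ of $\alpha,\beta\in\spr A$ is generated by
the $g\in A$ with $g(\alpha)\ge 0$ and $g(\beta)\le 0$.
\end{defn}

It contains the supports of $\alpha$ and $\beta$, and a polynomial outside it
has the same nonzero sign at both points.

\begin{lem} {\rm (See [Md])}
{\rm (1)} If $f\in\sep$ and $|e(\alpha)|\le|f(\alpha)|$, then $e\in\sep$.

{\rm (2)} If $h$ is piecewise polynomial and $h_\alpha-h_\beta\in\sep$ for all
$\alpha,\beta$, then $h$ is sup-inf definable.
\end{lem}

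\begin{pf}
Let $f=\sum a_ig_i$, with generators $g_i$ as in 1.1. Then
$g=\sum(1+a_i^2)g_i$ satisfies $g(\alpha)\ge|f(\alpha)|$ and $g(\beta)\le0$.

For (1) we may assume $e(\alpha)\ge0$. Then $e$ is a generator if
$e(\beta)\le 0$, and $g-e$ is one otherwise.

For (2) take $f=h_\alpha-h_\beta$ and put $P_{\alpha\beta}=h_\beta+g$. We get
$P_{\alpha\beta}(\alpha)\ge h(\alpha)$ and $P_{\alpha\beta}(\beta)\le
h(\beta)$. The constructible topology is compact. So for each $\alpha$ the
infimum of finitely many $P_{\alpha\beta}$ is at most $h$ everywhere and equals
$h$ at $\alpha$. By compactness again, $h$ is the supremum of finitely many of
these infima.
\end{pf}

If $\sep\ne A$, it follows from (1) that its radical is a real prime ideal. The
case of small height is known.

\begin{thm} {\rm (See [LSS1, \S3])}
Suppose that $\sep$ is a proper ideal of height at most $2$, and let
$f_1,\dots,f_s\in A\setminus\sep$. Then $\alpha,\beta\in\tilde U$ for one
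connected component $U$ of $\{f_1\cdots f_s\ne0\}$.
\end{thm}

In the remaining case the radical is the ideal $\gtm$ of a point of $\R^3$,
which we call the {\em center} and take as origin. Let $\N$ be the ring of Nash
germs at the origin and put $J=\sep\N$. Since $\sep$ contains a power of
$\gtm$, we have $\N/J=A/\sep$. The {\em order} of a germ is the lowest degree in
its Taylor series. The next lemma replaces $\alpha,\beta$ by curves; a reduction
of this kind is also made in [LSS2].

\begin{lem}
Let $U,U'$ be semialgebraic sets with $\alpha\in\tilde U$ and
$\beta\in\tilde U'$. There are semialgebraic half-branches $a\subset U$ and
$b\subset U'$ tending to the origin such that:

{\rm (1)} each $f\in\N\setminus J$ has the same nonzero sign on $a$ and on $b$;

{\rm (2)} if $f\in\N\setminus J$ and $g\in J$, then $g/f$ tends to $0$ along
$a$ and along $b$.

\noindent (When $\sep=\gtm$ we allow $a$ and $b$ to be constant.)
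\end{lem}

\begin{pf}
By 1.2 (1), $\alpha$ orders the finite dimensional real vector space $A/\sep$,
and such an order is lexicographic. Hence there are polynomials
$e_1,\dots,e_k$ giving a basis of it, and generators $g_j$ of $\sep$, such that
for every real $C>0$ the inequalities
$$e_i>Ce_{i+1}\quad(i<k),\qquad e_k>C|g_j|,\qquad 1>C(x^2+y^2+z^2)$$
hold at $\alpha$. Each of them asserts the positivity of polynomials outside
$\sep$, so they hold at $\beta$ too. Thus they define nonempty subsets of $U$
and of $U'$. Choose a point in each subset, semialgebraically in $C$. Letting
$C\to\infty$ we obtain $a$ and $b$.

Every germ can be written as $\sum c_ie_i+\sum u_jg_j$ with $c_i\in\R$ and
$u_j\in\N$. If it is not in $J$, then along both curves it is asymptotic to its
first nonzero term $c_ie_i$. If it is in $J$, then it is $o(e_k)$.
\end{pf}

\begin{defn}
We say that $a$ and $b$ are {\em joined off} $f\in\N$ if, for every small ball
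$B$ centered at the origin, they lie in one connected component of
$B\cap\{f\ne0\}$.
\end{defn}

From now on $a,b$ denote half-branches satisfying 1.4 (1) and (2). If $J$ is
maximal, every germ outside $J$ is a unit and $a,b$ are joined off it. So in the
local arguments below we suppose that $J$ is not maximal.

\section{Functions of two variables}

\begin{nott}
{\rm Given finitely many nonzero germs, we choose linear coordinates such that
each of them keeps its order when restricted to the $y$-axis, and such that
$x\notin J$. Generic coordinates will do. We may assume that $x>0$ on $a$ and
$b$, and we parametrize both curves by $x$.

Let $K$ be the real closed field of real algebraic Puiseux series in $x$. Then
$a=(x,y_a,z_a)$ and $b=(x,y_b,z_b)$ are points of $K^3$ with infinitesimal
coordinates, and Nash germs can be evaluated at all such points. Connected
components commute with extension from $\R$ to $K$ ([BCR, \S5.3]). Hence $a,b$
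are joined off $f$ as soon as they are the ends of a semialgebraic path of
infinitesimal points of $K^3$ on which $f\ne0$.

For $u,v\in K(\sqrt{-1})$ we write $u\preceq v$ if $|u|\le C|v|$ for some real
$C$, and $u\ll v$ if $C|u|<|v|$ for every real $C$.

Let $\N_0\subset\N$ be the ring of Nash germs in $x,z$, and let $I\subset K$ be
the closed interval with ends $z_a,z_b$. We regard the elements of $\N_0$ as
functions of $z\in I$. Fix $L$ with $x^L\in J$. Among finitely many generators
of $J\cap\N_0$ choose one, $p$, for which
$$\ep=|p(a)|$$
is largest. Then $\ep>0$, and}
\begin{equation}\label{size}
R(a)\preceq\ep\quad\hbox{\rm for } R\in J\cap\N_0,\qquad
f(a)\gg\ep\quad\hbox{\rm for } f\in\N\setminus J.
\end{equation}
\end{nott}

The first lemma is the argument with successive derivatives which underlies the
case of two variables in [Ma1].

\begin{lem}
If $R\in\N_0$ has a zero on $I$, then $R\in J$. In particular, if $R(a)\gg\ep$,
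then $R$ has a constant nonzero sign on $I$.
\end{lem}

\begin{pf}
Suppose $R\ne0$ and put $R^{(j)}=\partial^jR/\partial z^j$. Some $R^{(j)}$ is a
power of $x$ times a unit, and so has no zero on $I$. Take the least $j\ge0$
such that $R^{(j+1)}$ has no zero on $I$. Then $R^{(j)}$ is monotone on $I$ and
has a zero there. By 1.4 (1), $R^{(j)}\in J$.

The maximum of $|R^{(j)}|$ on $I$ is attained at an end, corresponding to
$c\in\{a,b\}$. All of $R,\dots,R^{(j)}$ have zeros on $I$, and $I$ has length
less than 1. So the mean value theorem gives $|R(c)|\le|R^{(j)}(c)|$. By
1.4 (2), $R\in J$. The last assertion follows from (\ref{size}).
\end{pf}

\begin{lem}
If $R\in\N_0$ has two distinct zeros on $I$, then $R(a)\preceq\ep^2$.
\end{lem}

\begin{pf}
Suppose $R\ne0$. Write one of the zeros as $\xi(t)=\sum c_kt^k$, where
$t=x^{1/n}$ and $n$ is as small as possible. The $n$ series $\xi(\zeta t)$, for
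$\zeta^n=1$, are distinct, and
$$W=\prod_{\zeta^n=1}\bigl(z-\xi(\zeta t)\bigr)$$
belongs to $\N_0$. By Weierstrass preparation $R$ is the product of a power of
$x$, a unit and a monic polynomial in $z$. This polynomial vanishes at every
$\xi(\zeta t)$, so $R=WR_1$ with $R_1\in\N_0$. If $R_1$ has a zero on $I$, then
$W,R_1\in J$ by 2.2, and (\ref{size}) finishes the proof.

Otherwise the second zero is a real series $\xi(\zeta t)$ with $\zeta\ne1$.
Then $\zeta^{2k}=1$ whenever $c_k\neq0$. As $n$ is minimal, $\zeta=-1$, $n$ is
even, and there is a least odd $l_0$ with $c_{l_0}\ne0$.

Consider the truncations $\theta(t)=\sum_{k<l}c_kt^k$ with $l\le l_0$ such that
\begin{equation}\label{trunc}
\theta\in I\quad\hbox{and}\quad \xi-\theta\preceq z_a-\theta .
\end{equation}
The one with $l=l_0$ qualifies. Indeed $\xi(\pm t)-\theta=\pm
c_{l_0}t^{l_0}+\cdots$, so $\theta$ lies strictly between the two zeros, while
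$z_a$ does not. Take $\theta$ satisfying (\ref{trunc}) with $l$ minimal. We claim
that
\begin{equation}\label{conj}
z_a-\theta(t)\preceq z_a-\theta(\zeta t)\quad\hbox{whenever }\zeta^n=1 .
\end{equation}
If this fails for some $\zeta$, then $z_a-\theta(t)$ and $\theta(\zeta
t)-\theta(t)$ have the same leading term $(\zeta^k-1)c_kt^k$, with $k<l$. This
term is real and nonzero, so $\zeta^k=-1$. For $\theta'=\sum_{i<k}c_it^i$ we
obtain
$$z_a-\theta'=-c_kt^k+\cdots,\qquad \theta-\theta'=c_kt^k+\cdots,\qquad
\xi-\theta'=c_kt^k+\cdots .$$
Hence $\theta'$ lies between $z_a$ and $\theta$ and satisfies (\ref{trunc}).
This contradicts the choice of $l$, and (\ref{conj}) is proved.

The series $\xi(\zeta t)-\theta(\zeta t)$ has the same order as $\xi-\theta$.
So (\ref{trunc}) and (\ref{conj}) give $z_a-\xi(\zeta t)\preceq
z_a-\theta(\zeta t)$ for every $\zeta$. Since $\theta$ is an even polynomial in
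$t$,
$$\prod_{\zeta^n=1}\bigl(z-\theta(\zeta t)\bigr)=\varphi^2,$$
where $\varphi\in\R[x,z]$ is the product over the classes of $\zeta$ modulo
$\pm1$. Now $\varphi$ vanishes at $\theta\in I$, so $\varphi\in J$ by 2.2.
Therefore $R(a)\preceq W(a)\preceq\varphi(a)^2\preceq\ep^2$.
\end{pf}

\section{Double points}

We write $D^+=\max(D,0)$.

\begin{defn}
Let $u,D\in\N_0$.

{\rm (1)} Suppose that $f=D-(y-u)^2$ is not in $J$ and is positive at $a$. Then
$u-\sqrt D$ is called an {\em inner lower bound} and $u+\sqrt D$ an {\em inner
upper bound}.

{\rm (2)} Suppose that $f=(y-u)^2-D$ is not in $J$ and is positive at $a$, and
that $y-u\notin J$. If $y-u$ is positive at $a$, then $u+\sqrt{D^+}$ is called
an {\em outer lower bound}. If it is negative, then $u-\sqrt{D^+}$ is called an
{\em outer upper bound}.

In each case $f$ is the {\em equation} of the bound.
\end{defn}

In case (1) we have $D(a)\ge f(a)\gg\ep$, so $D\notin J$ and $D>0$ on $I$. Thus
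all bounds are continuous functions on $I$. By 1.4 (1), a lower bound $\xi$ and
an upper bound $\eta$ satisfy
$$\xi(z_a)<y_a<\eta(z_a),\qquad \xi(z_b)<y_b<\eta(z_b).$$
By 1.4 (2), adding an element of $J\cap\N_0$ to $u$ or to $D$ produces a bound
of the same kind.

\begin{lem}
If $\xi$ is a lower bound and $\eta$ is an upper bound, then $\xi<\eta$ on $I$.
\end{lem}

\begin{pf}
Since $\eta-x^L$ is again an upper bound, it is enough to prove $\xi\le\eta$
for all pairs. Suppose that $\xi(z_0)>\eta(z_0)$ for some $z_0\in I$. Then
$\xi=\eta$ at two distinct points of $I$, which we call {\em crossings}.

Let $\xi$ have data $u,D$ and equation $f$, and let $\eta$ have data $v,E$ and
equation $g$. Put $d=v-u$ and
$$R=(d^2-D-E)^2-4DE=(d^2+D-E)^2-4d^2D\in\N_0 .$$
This is the resultant of $f$ and $g$. Where $D\ge0$ it factors as
\begin{equation}\label{res}
R=\bigl((d-\sqrt D)^2-E\bigr)\bigl((d+\sqrt D)^2-E\bigr).
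\end{equation}
So $R$ vanishes at each crossing where $D,E\ge0$. If this holds at both
crossings and $R(a)\gg\ep^2$, we contradict 2.3. Up to changing $y$ into $-y$
there are three cases.

\smallskip
{\em a) Both bounds are outer.} At $a$ we have $u<y<v$. Hence, at $a$,
$$d>y-u\gg\ep,\qquad d^2-D>f\gg\ep,\qquad d^2-E>g\gg\ep .$$
By 2.2, $d>\sqrt{D^+}$ and $d>\sqrt{E^+}$ on $I$. At a crossing
$d=\sqrt{D^+}+\sqrt{E^+}$, so $D,E>0$ there.

If $D(a)\ge0$, then $d\pm\sqrt D>v-y>0$ at $a$, and (\ref{res}) gives $R(a)\ge
g(a)^2\gg\ep^2$. In the same way $R(a)\ge f(a)^2\gg\ep^2$ if $E(a)\ge0$.
Finally let $D(a),E(a)<0$. Then $D$ changes sign on $I$, so $D\in J$ and
$(y-u)^2=f+D\notin J$. Thus $d(a)^2\gg\ep$, and at $a$
$$R=d^4-2d^2(D+E)+(D-E)^2\ge d^4\gg\ep^2 .$$

{\em b) Both bounds are inner.} Here $D,E>0$ on $I$ and $D(a),E(a)\gg\ep$. Put
$S=D+E-d^2$, so that $-R=4DE-S^2$. At a crossing $S=-2\sqrt{DE}<0$. By 2.2,
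either $S\in J$ or $S<0$ on $I$.

If $S\in J$, then $S(a)\preceq\ep$ and $R(a)\gg\ep^2$. Suppose $S(a)<0$. At $a$
we have $|d|\le|y-u|+\sqrt E$, and so
$$2\sqrt{DE}+S=(\sqrt D+\sqrt E)^2-d^2\ge\sqrt D\,\bigl(\sqrt
D-|y-u|\bigr)\ge f/2 .$$
Consequently $-R=(2\sqrt{DE}-S)(2\sqrt{DE}+S)\ge f\sqrt{DE}\gg\ep^2$ at $a$.

\smallskip
{\em c) $\xi$ is outer and $\eta$ is inner.} Now $E\notin J$, $E>0$ on $I$, and
$\eta-\xi=d+\sqrt E-\sqrt{D^+}$. First we check that
\begin{equation}\label{pos}
d+\sqrt E>0\quad\hbox{on } I .
\end{equation}
This is clear if $d>0$ on $I$. If $d<0$ on $I$, then $v<u<y$ at $a$, so
$E-d^2>g\gg\ep$ at $a$, and $E>d^2$ on $I$ by 2.2. If $d$ has a zero on $I$,
then $d\in J$. In that case $E-16d^2$ is outside $J$ and positive at $a$, so
\begin{equation}\label{small}
|d|<\sqrt E/4\quad\hbox{on } I .
\end{equation}
This proves (\ref{pos}), which shows that $D>0$ at every crossing.

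Suppose that $\xi<v$ at $a$, that is $d>\sqrt{D^+}$ at $a$. Then $d^2-D+E/2\ge
E/2\gg\ep$ at $a$, so $d^2+E/2>D$ on $I$. Also, either $d>0$ on $I$ or
(\ref{small}) holds. In both cases $(d+\sqrt E)^2\ge d^2+E/2>D$ on $I$. With
(\ref{pos}) this gives $\xi<\eta$ on $I$, against the choice of $z_0$.

So $v\le\xi<y$ at $a$, whence
$$E-(\xi-v)^2\ge g\gg\ep\quad\hbox{at } a .$$
If $D(a)<0$, then $\xi=u$ at $a$, and there $R\ge(E-d^2-D)^2\ge g^2\gg\ep^2$.

If $D(a)\ge0$, the first factor of (\ref{res}) is $\gg\ep$ at $a$. To control
the second one we replace $E$ by $E+\lambda p$, where $\lambda\in\R$ and
$\lambda p(z_0)\le0$. The new $\eta$ is an inner upper bound, we still have
$\xi(z_0)>\eta(z_0)$, and all that was said in this case applies to it. The
second factor at $a$ changes by $-\lambda p(a)$, so it is $\ll\ep$ for at most
one $\lambda$. For any other allowed $\lambda$ we get $R(a)\gg\ep^2$.
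\end{pf}

\begin{prop}
Let $f_1,\dots,f_s\in\N\setminus J$ have order at most $2$. Then $a$ and $b$
are joined off $f_1\cdots f_s$.
\end{prop}

\begin{pf}
Take coordinates as in 2.1. Units can be discarded. By Weierstrass preparation
we may assume that each $f_i$ is positive at $a$ and has one of the forms
$$\pm(y-w),\qquad D-(y-u)^2,\qquad (y-u)^2-D,$$
where $w,u,D\in\N_0$ vanish at the origin. We attach bounds to $f_i$ in such a
way that, over $I$, $f_i>0$ wherever $y$ is above the lower ones and below the
upper ones.

To $y-w$ we attach $w$, which is the outer lower bound with data $u=w-1$,
$D=1$. Its equation $(y-w)(y-w+2)$ is a unit times $f_i$. Symmetrically, to
$w-y$ we attach the outer upper bound $w$. To $D-(y-u)^2$ we attach its two
inner bounds. To $(y-u)^2-D$ we attach its outer bound if $y-u\notin J$. If
$y-u\in J$ no bound is needed: then $-D\equiv f_i$ modulo $J$, so $D<0$ on $I$
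by 2.2.

All these bounds are continuous and semialgebraic on $I$, with infinitesimal
values. So there is an infinitesimal $\delta\in K$ which exceeds their absolute
values, and also $|y_a|$ and $|y_b|$. Let $\xi$ be the maximum of $-\delta$ and
the lower bounds, and let $\eta$ be the minimum of $\delta$ and the upper
bounds. By 3.2, $\xi<\eta$ on $I$. The graph of $(\xi+\eta)/2$ over $I$,
completed by a segment parallel to the $y$-axis at each end, is a path from $a$
to $b$ on which every $f_i$ is positive.
\end{pf}

\begin{thm}
Let $\alpha,\beta\in\spr A$ be such that the radical of $\sep$ is a maximal
ideal $\gtm$, and let $f_1,\dots,f_s\in A\setminus\sep$. Assume one of the
following:

{\rm (a)} each $f_i$ is a product of Nash germs of order at most $2$ at the
center;

{\rm (b)} $\sep\not\subset\gtm^3$.

\noindent Then $\alpha,\beta\in\tilde U$ for one connected component $U$ of
$\{f_1\cdots f_s\ne0\}$.
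\end{thm}

\begin{pf}
Let $U,U'$ be the components with $\alpha\in\tilde U$ and $\beta\in\tilde U'$,
and take $a,b$ as in 1.4. If $a,b$ are joined off $f_1\cdots f_s$, then $U=U'$.

In case (a), no factor of an $f_i$ is in $J$, and we apply 3.3 to these factors.

In case (b), take $q\in J$ of order at most 2. For a general $\lambda\in\R$ the
germs $f_i\pm\lambda q$ have order at most 2. They are not in $J$, and they have
the sign of $f_i$ on $a$. By 3.3, $a$ and $b$ are joined off their product. On
the connected set which joins them all these germs keep their signs, so no $f_i$
vanishes there.
\end{pf}

\section{Triple points}

For a single wall we can go one order further.

\begin{prop}
Let $f\in\N\setminus J$ have order $3$. Then $a$ and $b$ are joined off $f$.
\end{prop}

\begin{pf}
Take coordinates as in 2.1. After dividing by a unit and possibly changing $y$
into $-y$, we have
$$f=G(Y),\qquad G(T)=T^3+PT+Q,\qquad Y=y-w,$$
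where $w,P,Q\in\N_0$ vanish at the origin and $f$ is positive at $a$ and $b$.
Put $f_y=3Y^2+P$. If $f_y\in J$, we apply 3.3 to $f\pm f_y$, which have order at
most 2, are outside $J$ and are positive at $a$. So assume $f_y\notin J$.

Suppose first that $G$ is positive on $[Y(c),+\infty)$ over $z_c$, both for
$c=a$ and for $c=b$. Then we raise $Y$ to an infinitesimal value larger than all
real roots of $G$ over $I$, move along $I$, and come down again.

Otherwise, exchanging $a$ and $b$ if needed, we may assume that over $z_a$ the
polynomial $G$ takes a value $\le0$ to the right of $Y(a)$. Then $P(a)<0$. With
$r=\sqrt{-P/3}$ we have, at $a$,
$$Y<r,\qquad G(r)\le0,\qquad G(-r)\ge f .$$
Thus $4r^3=G(-r)-G(r)\ge f\gg\ep$ at $a$. Since $r$ is infinitesimal,
$P(a)\gg\ep$. So $P\notin J$, $P<0$ on $I$, and $r$ is defined on all of $I$.

We claim that $Y<r$ at $b$ too. If $f_y(a)<0$, then $f_y(b)<0$, which means
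$|Y|<r$ at $b$. If $f_y(a)>0$, then $Y<-r$ at $a$, so $3Y^2>|P|$ at $a$. By
1.4 (2), $Y\notin J$, and therefore $Y(b)<0$.

On $(-\infty,r]$ the polynomial $G$ increases up to $-r$ and then decreases. So
at both ends of $I$ we can move $Y$ to $-r$ without decreasing $f$. It remains
to show that
$$H=G(-r)=Q+2r^3$$
is positive on $I$. Suppose $H(z_0)\le0$ with $z_0\in I$. Put
$Q_1=Q-x^L+\lambda p$, where $\lambda\in\R$ and $\lambda p(z_0)\le0$. Then
$Q_1+2r^3$ is negative at $z_0$. Since $H\ge f$ at $a$ and at $b$, 1.4 (2) shows
that $Q_1+2r^3$ is positive at both ends and is $\gg\ep$ at $a$. Hence
$$R=Q_1^2+\tfrac4{27}P^3=(Q_1+2r^3)(Q_1-2r^3)\in\N_0$$
has two distinct zeros on $I$. The last factor is $\ll\ep$ at $a$ for at most
one $\lambda$. For any other allowed $\lambda$ we get $R(a)\gg\ep^2$, against
2.3.
\end{pf}

\begin{thm}
Let $f\in A$ have order at most $3$ at every point of $\R^3$. If $f\notin\sep$,
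then $\alpha,\beta\in\tilde U$ for one connected component $U$ of $\{f\ne0\}$.
\end{thm}

\begin{pf}
If $\sep$ has height at most 2, use 1.3. Otherwise choose $a,b$ by 1.4 in the
components of $\alpha$ and $\beta$, and apply 3.3 or 4.1.
\end{pf}

\section{Piecewise polynomial functions}

\begin{thm}
Let $h:\R^3\to\R$ be piecewise polynomial, and let $F\in A\setminus\{0\}$ be
such that $h$ is locally a polynomial on $\{F\ne0\}$. Suppose that at every
point of $\R^3$ either

{\rm (a)} the irreducible Nash factors of $F$ have order at most $2$, or

{\rm (b)} $F$ has order at most $3$.

\noindent Then $h$ is sup-inf definable.
\end{thm}

\begin{pf}
By 1.2 (2) we must show that $h_\alpha-h_\beta\in\sep$, and we may assume
$\sep\ne A$. Let $f_1,\dots,f_s$ be those irreducible factors of $F$ in $A$
which are not in $\sep$.

There is a connected component $U$ of $\{f_1\cdots f_s\ne0\}$ with
$\alpha,\beta\in\tilde U$. In height at most 2 this is 1.3. In height 3 it is
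3.4 (a), if (a) holds at the center. If (a) fails there, the germ of $F$ is
irreducible of order 3. Then at most one $f_i$ vanishes at the center, and we
use 1.4 and 4.1.

We conclude by crossing walls, as in [LMSS]. Let $g_1,\dots,g_m$ be the distinct
polynomials for which the interior $V_j$ of $\{h=g_j\}$ meets $U$. The closures
$\overline V_j$ cover $U$. Hence $h_\alpha$ and $h_\beta$ are each congruent to
some $g_j$, modulo the support of $\alpha$ or of $\beta$. So it is enough to see
that all the $g_j$ are congruent modulo $\sep$.

Call $i\ne j$ adjacent if $Z_{ij}=\overline V_i\cap\overline V_j\cap U$ has
dimension 2. A semialgebraic set of dimension at most 1 does not disconnect $U$,
so any two indices are linked by a chain of adjacent ones. Let $i,j$ be
adjacent. Near a point of $Z_{ij}$ the function $h$ is not a polynomial, so $F$
vanishes on $Z_{ij}$. Thus an irreducible factor $f$ of $F$ vanishes on a
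2-dimensional part of $Z_{ij}$. By continuity $g_i-g_j$ vanishes there too, so
$f$ divides $g_i-g_j$. Since $f$ has a zero in $U$, it is none of the $f_k$.
Therefore $f\in\sep$ and $g_i-g_j\in\sep$.
\end{pf}

\begin{cor}
A piecewise polynomial function on $\R^3$ is sup-inf definable if its pieces are
described by sign conditions on any one of the following:

{\rm (1)} finitely many polynomials of degree at most $2$;

{\rm (2)} finitely many polynomials, each of order at most $2$ at every real
point;

{\rm (3)} one polynomial of degree at most $3$.

\noindent The same holds if the pieces are unions of closures of connected
components of sets so described.
\end{cor}

\begin{pf}
Apply 5.1 to the product $F$ of the given polynomials, omitting any which is
zero.
\end{pf}

\begin{rmks}
{\rm (1) By 5.1, a counterexample in $\R^3$ must have a point where some branch
of the walls has multiplicity at least 3 and their union has multiplicity at
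least 4. Our method does not exclude such points. For two walls of order 3 the
resultant has three factors in place of the two in (\ref{res}). Estimates like
those of 3.2 would only give $R(a)\gg\ep^3$, and this is compatible with 2.3.

(2) Theorem 5.1 has no analogue in high dimension, even for nonsingular walls.
The counterexample of [LLR] on $\R^{30}$ equals $\min_i q_i$ on a union $\Omega$
of connected components of $\{q_1>0,\dots,q_{40}>0\}$ and vanishes elsewhere;
the $q_i$ are quadratic forms. On $\R^{30}\times\R$ put
$$h(v,w)=\max\bigl(0,\ \min_i\,(q_i(v)-i|w|)\bigr)\quad\hbox{if } v\in\Omega,
\qquad h(v,w)=0\quad\hbox{otherwise}.$$
This function is continuous, and its pieces are $0$ and the $q_i\pm iw$. The
difference of two pieces is linear in $w$ with a nonzero constant coefficient,
so every wall is a nonsingular quadric. But $h$ is not sup-inf definable,
because its restriction to $w=0$ is not.}
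\end{rmks}

\end{document}
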